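\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ord}{\operatorname{ord}}

\title{A short proof of rigidity for local holomorphic isometric maps from the
complex unit ball to reducible bounded symmetric domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Yuan--Zhang and Xiao recently proved that every non-constant component of a
local holomorphic isometry from \(\B^n\), \(n\geq2\), into a product of
irreducible bounded symmetric domains is itself an isometry up to a constant,
and extends to a proper embedding.  We give a short and elementary proof.
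Restricting the polarized metric identity to two orthogonal lines shows that
each component is conformal, and the K\"ahler condition makes the conformal
factor constant.  Algebraicity of the map plays no role.
\end{abstract}

\section{Introduction}

It has been known since Calabi \cite{C53} that a germ of a holomorphic map
preserving a canonical K\"ahler metric has very little freedom.  When the
target is a product, one may ask how the metric is shared among the factors.
Let \(D,\Omega_1,\ldots,\Omega_m\) be irreducible bounded symmetric domains,
and consider holomorphic maps \(F_i\) from an open subset of \(D\) to
\(\Omega_i\) with
\[
 \omega_D=\sum_{i=1}^m\lambda_iF_i^*\omega_{\Omega_i},\qquad \lambda_i>0.
\]
The question is whether each summand must be a constant multiple of
\(\omega_D\).

The answer depends on the source.  If \(D\) has rank at least two, the map is
even totally geodesic \cite{CU03,M12}.  If \(D\) is the disk, Mok's \(p\)-th
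root maps \cite{M12} give a negative answer.  For \(D=\B^n\) with \(n\geq2\),
Mok's nonstandard embeddings \cite{M16} show that total geodesy can fail.  The
question for this case was posed in \cite{Y19}.

Products of balls were treated in \cite{YZ12}, and products of balls and Lie
balls in \cite{X22}.  The general case was settled in 2026 by Yuan--Zhang
\cite{YZ26} and, independently, by Xiao \cite{X26}, whose paper also allows
negative weights and sources of higher rank.  The purpose of this note is to
give a simpler proof of their result.

\begin{theorem}[\cite{YZ26,X26}]\label{thm:main}
For \(1\leq i\leq m\), let \(\Omega_i\) be an irreducible bounded symmetric
domain of genus \(\gamma_i\) in its Harish--Chandra realization.  Let
\(U\subset\B^n\), \(n\geq2\), be a connected open set, and let
\(F_i:U\to\Omega_i\) be non-constant holomorphic maps such that
\begin{equation}\label{eq:main-assumption}
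 \omega_{\B^n}=\sum_{i=1}^m\lambda_iF_i^*\omega_{\Omega_i}
\end{equation}
with constants \(\lambda_i>0\).  Then each \(F_i\) has a unique extension to a
proper holomorphic embedding \(\B^n\to\Omega_i\), and
\begin{equation}\label{eq:main-conclusion}
 F_i^*\omega_{\Omega_i}=\frac{\gamma_ik_i}{n+1}\,\omega_{\B^n},
 \qquad
 \sum_{i=1}^m\lambda_i\frac{\gamma_ik_i}{n+1}=1
\end{equation}
for some integers \(k_i\geq1\).
\end{theorem}

The proofs in \cite{YZ26} and \cite{X26} are global.  They establish
algebraicity of the map, pass to algebraic covers, prove that the lift of the
hypersurface \(\{z\cdot w=1\}\) is irreducible, and conclude with Rosenlicht's
theorem on units.  The splitting proof below takes place near one point and
needs none of these steps.  After polarization, \eqref{eq:main-assumption}
reads
\[
 \log(1-z\cdot w)=\sum_i a_i\log Q_i(z,w),
\]
where each \(Q_i\) has finite rank.  Let \(z\) and \(\overline w\) run through
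two orthogonal lines, which exist because \(n\geq2\).  The left side then
vanishes, and a compactness argument shows that every term on the right
vanishes too.  Thus orthogonal vectors remain orthogonal for each
\(F_i^*\omega_{\Omega_i}\).  This form is therefore a function times
\(\omega_{\B^n}\), and since it is closed, the function is constant.

Several ingredients come from earlier work.  The normalized potentials are
Calabi's diastases, used as in \cite{CU03,M12}, and potentials of finite rank
were studied by Umehara \cite{U88}.  The use of positive weights to prevent
orders of vanishing from cancelling is taken from the algebraicity arguments
of \cite{HY14,YZ26,X26}.  Proposition~\ref{prop:product} is a local
counterpart of those arguments.  Orthogonality, in a projective sense, is the
basis of Gao--Ng's approach to maps between hyperquadrics \cite{GN21}.  The
fact that conformal K\"ahler metrics are homothetic in dimension at least two
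is classical.  What is new here, to our knowledge, is the reduction of
Theorem~\ref{thm:main} to pairs of orthogonal lines.

\medskip

We now fix notation.  The Bergman form of a bounded domain \(D\) with Bergman
kernel \(K_D\) is \(\omega_D=\ii\,\partial\bar\partial\log K_D(z,\overline z)\).
We write \(z\cdot w=\sum_\nu z_\nu w_\nu\) and
\[
 \eta=-\ii\,\partial\bar\partial\log(1-|z|^2),
\]
so that \(\omega_{\B^n}=(n+1)\eta\).  A function \(\rho\) on an open subset of
\(\C^n\) has \emph{finite rank} if it is a finite sum
\(\sum_\alpha f_\alpha\overline{g_\alpha}\) with \(f_\alpha,g_\alpha\)
holomorphic.  Polynomials in \((z,\overline z)\) have finite rank, and so does
the pullback of a function of finite rank by a holomorphic map.  Likewise, a
holomorphic function of \((z,w)\) has \emph{finite rank} if it is a finite sum
\(\sum_\alpha f_\alpha(z)g_\alpha(w)\) with holomorphic factors.

\section{A rigidity result for potentials of finite rank}

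The splitting in Theorem~\ref{thm:main} is a special case of the following
statement, in which the target domains no longer appear.

\begin{theorem}\label{thm:finite-rank}
Let \(\rho_1,\ldots,\rho_m\) be positive functions of finite rank on a
connected open set \(U\subset\B^n\), \(n\geq2\), and put
\(\theta_i=-\ii\,\partial\bar\partial\log\rho_i\).  If
\begin{equation}\label{eq:assumption}
 \eta=\sum_{i=1}^ma_i\theta_i
\end{equation}
with constants \(a_i>0\), then \(\theta_i=k_i\eta\) for integers \(k_i\geq0\)
satisfying \(\sum_ia_ik_i=1\).
\end{theorem}

\subsection{Normalization and polarization}\label{sec:normalization}

Let \(\rho=\sum_\alpha f_\alpha\overline{g_\alpha}\) be a positive function of
finite rank near \(0\in\C^n\).  For \((z,w)\) near \((0,0)\), set
\[
 \widetilde\rho(z,w)=\sum_\alpha f_\alpha(z)\overline{g_\alpha(\overline w)},
 \qquad
 Q(z,w)=\frac{\widetilde\rho(z,w)\,\widetilde\rho(0,0)}
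             {\widetilde\rho(z,0)\,\widetilde\rho(0,w)}.
\]
We call \(Q\) the \emph{normalized polarization} of \(\rho\).  It is
holomorphic, has finite rank, and satisfies \(Q(z,0)=Q(0,w)=1\).  We take the
branch of \(\log Q\) that vanishes at \((0,0)\).  Since
\(\widetilde\rho(z,\overline z)=\rho(z)\),
\begin{equation}\label{eq:coefficients}
 -\ii\,\partial\bar\partial\log\rho
 =-\ii\sum_{\mu,\nu}
  \frac{\partial^2\log Q}{\partial z_\mu\partial w_\nu}(z,\overline z)\,
  dz_\mu\wedge d\overline z_\nu .
\end{equation}

Suppose that \(\rho_1,\ldots,\rho_m\) are such functions, with forms
\(\theta_i=-\ii\,\partial\bar\partial\log\rho_i\) and normalized polarizations
\(Q_i\).  For real constants \(b_i\) and \(c\), we have near the origin
\begin{equation}\label{eq:polarization}
 \sum_ib_i\theta_i=c\,\eta
 \quad\Longrightarrow\quad
 \sum_ib_i\log Q_i(z,w)=c\log(1-z\cdot w).
\end{equation}
Indeed, let \(\Phi\) be the difference of the two sides of the last equation.
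By \eqref{eq:coefficients}, the holomorphic functions
\(\partial_{z_\mu}\partial_{w_\nu}\Phi\) vanish on \(\{w=\overline z\}\), hence
identically.  Therefore \(\Phi(z,w)=\Phi(z,0)+\Phi(0,w)-\Phi(0,0)=0\).

\subsection{A compactness argument}

We use the standard fact that a compact analytic subvariety of \(\C^N\) is a
finite set \cite[Theorem~14.3.1]{R80}.

\begin{proposition}\label{prop:product}
Let \(\Delta\subset\C\) be a disk centered at \(0\).  Let \(q_1,\ldots,q_m\) be
nowhere vanishing holomorphic functions of finite rank on
\(\Delta\times\Delta\) with \(q_i(s,0)=q_i(0,t)=1\).  If
\(\sum_ia_i\log q_i=0\) with constants \(a_i>0\), then \(q_i\equiv1\) for every
\(i\).
\end{proposition}

\begin{proof}
Write \(q_i=\sum_\alpha f_{i\alpha}(s)g_{i\alpha}(t)\).  Let \(V_i\) be the
finite-dimensional space spanned by the functions \(g_{i\alpha}\), and fix a
norm on it.  For \(h=(h_1,\ldots,h_m)\in V_1\times\cdots\times V_m\), put
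\[
 E(h)=\sum_ia_i\,h_i'\prod_{j\neq i}h_j .
\]
The map \(E\) is multilinear, so it takes values in a finite-dimensional space,
and
\[
 Z=\{h:\ E(h)=0,\ h_1(0)=\cdots=h_m(0)=1\}
\]
is an algebraic subset of \(V_1\times\cdots\times V_m\).

We claim that \(Z\) is bounded.  Otherwise there are \(h^{(\nu)}\in Z\) and an
index \(j\) with \(\|h_j^{(\nu)}\|\to\infty\).  After passing to a subsequence,
\(h_i^{(\nu)}/\|h_i^{(\nu)}\|\) converges to a nonzero \(\varphi_i\in V_i\) for
every \(i\).  Then \(\varphi_j(0)=0\), and
\(E(\varphi_1,\ldots,\varphi_m)=0\) by multilinearity.  The latter equation
says that \(\sum_ia_i\varphi_i'/\varphi_i=0\).  Its residue at \(0\) gives
\begin{equation}\label{eq:residue}
 \sum_ia_i\ord_0\varphi_i=0.
\end{equation}
This is impossible, because all the orders are nonnegative and
\(\ord_0\varphi_j\geq1\).

Thus \(Z\) is compact, and hence finite.  Differentiating
\(\sum_ia_i\log q_i=0\) in \(t\) shows that the continuous map
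\(s\mapsto(q_1(s,\cdot),\ldots,q_m(s,\cdot))\) sends \(\Delta\) into \(Z\).  It
is therefore constant, and its value at \(s=0\) is \((1,\ldots,1)\).
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite-rank}}

\begin{proof}
\emph{Step 1: at each \(p\in U\), the form \(\theta_i\) is a multiple of
\(\eta\).}  Automorphisms of \(\B^n\) preserve \(\eta\) and the finite rank
condition, so we may assume \(p=0\).  By \eqref{eq:assumption} and
\eqref{eq:polarization},
\[
 \log(1-z\cdot w)=\sum_ia_i\log Q_i(z,w).
\]
Take \(u,v\in\C^n\) with \(u\cdot\overline v=0\), and substitute \(z=su\),
\(w=t\overline v\).  The left side becomes zero, so
Proposition~\ref{prop:product} gives \(Q_i(su,t\overline v)=1\) for all small
\(s,t\).  Write
\(\theta_i(0)=\ii\sum A_{\mu\nu}\,dz_\mu\wedge d\overline z_\nu\).  By
\eqref{eq:coefficients},
\[
 \sum_{\mu,\nu}A_{\mu\nu}u_\mu\overline v_\nu
 =-\partial_s\partial_t\log Q_i(su,t\overline v)\big|_{s=t=0}=0 .
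\]
Let \(e_1,\ldots,e_n\) be the standard basis and let \(\mu\neq\nu\).  The
choice \((u,v)=(e_\mu,e_\nu)\) gives \(A_{\mu\nu}=0\).  The choice
\((u,v)=(e_\mu+e_\nu,e_\mu-e_\nu)\) then gives \(A_{\mu\mu}=A_{\nu\nu}\).  Hence
\(\theta_i(0)\) is a multiple of
\(\eta(0)=\ii\sum dz_\nu\wedge d\overline z_\nu\).

\smallskip
\emph{Step 2: the multiple is constant.}  By Step 1, \(\theta_i=k_i\eta\) for a
smooth real function \(k_i\) on \(U\).  Both forms are closed, so
\(dk_i\wedge\eta=0\).  Since \(\eta\) is nondegenerate and \(n\geq2\), wedging
with \(\eta\) is injective on one-forms.  Thus \(dk_i=0\), and \(k_i\) is
constant because \(U\) is connected.  Now \eqref{eq:assumption} gives
\(\sum_ia_ik_i=1\).

\smallskip
\emph{Step 3: the constant is a nonnegative integer.}  Assume again that
\(0\in U\).  Applying \eqref{eq:polarization} to \(\theta_i=k_i\eta\), we get
\[
 Q_i(se_1,te_1)=(1-st)^{k_i}=\sum_{j\geq0}(-1)^j\binom{k_i}{j}s^jt^j .
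\]
The left side has finite rank, so its Taylor coefficients in \(t\) span a
finite-dimensional space of functions of \(s\).  The monomials \(s^j\) are
linearly independent.  Hence \(\binom{k_i}{j}=0\) for some \(j\), which means
that \(k_i\in\{0,1,\ldots,j-1\}\).
\end{proof}

\begin{remark}\label{rem:signs}
The signs of the \(a_i\) were used only to rule out \eqref{eq:residue}.
Theorem~\ref{thm:finite-rank} therefore holds for all real weights such that
\(\sum_ia_i\ell_i\neq0\) whenever the \(\ell_i\) are nonnegative integers, not
all zero.  This is the noncancellation condition of \cite{HY14,X26}.
\end{remark}

\section{Proof of the main theorem}

Let \(\Omega\subset\C^d\) be an irreducible bounded symmetric domain in its
Harish--Chandra realization, and let the positive integer \(\gamma\) be its
genus.  We use the following standard facts (see \cite{L77,FK90}).  The domain
is homogeneous and contains \(0\).  Its generic norm \(N\) is a polynomial on
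\(\C^d\times\C^d\) with \(N(\zeta,0)=N(0,\xi)=1\).  The function
\(N(\zeta,\overline\zeta)\) is positive on \(\Omega\) and zero on
\(\partial\Omega\).  Finally, for a constant \(C>0\),
\begin{equation}\label{eq:kernel}
 K_\Omega(\zeta,\overline\xi)=C\,N(\zeta,\overline\xi)^{-\gamma},
 \qquad\text{so that}\qquad
 \omega_\Omega=-\gamma\ii\,\partial\bar\partial\log N(\zeta,\overline\zeta).
\end{equation}

The next lemma is a special case of Mok's extension theorem \cite{M12}, which
both earlier settings allow one simply to quote.  We include a direct proof.
Like the arguments of Calabi and Mok, it uses an orthonormal expansion of the
kernel.

\begin{lemma}\label{lem:extension}
Let \(U\subset\B^n\) be a connected open set, and let \(F:U\to\Omega\) be
holomorphic with \(F^*\omega_\Omega=\gamma k\eta\) for an integer \(k\geq1\).
Then \(F\) extends uniquely to a proper holomorphic embedding \(\B^n\to\Omega\),
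and the extension satisfies the same equation.
\end{lemma}

\begin{proof}
After composing with automorphisms, we may assume \(0\in U\) and \(F(0)=0\).
The normalized polarization of \(N(F,\overline F)\) is then
\(N\bigl(F(z),\overline{F(\overline w)}\bigr)\).  So \eqref{eq:polarization}
gives, near the origin,
\begin{equation}\label{eq:functional}
 N\bigl(F(z),\overline{F(w)}\bigr)=(1-z\cdot\overline w)^k .
\end{equation}

Fix a coordinate function \(\zeta_l\) on \(\Omega\).  Choose an orthonormal
basis \(\phi_1,\phi_2,\ldots\) of the Bergman space of \(\Omega\) such that
\(\phi_1\) is a multiple of \(\zeta_l\).  Let
\(\phi_\nu\circ F=\sum_jP_{\nu j}\) be the expansion at \(0\) into homogeneous
polynomials.  For a unit vector \(u\) and small \(s,t\), equations
\eqref{eq:kernel} and \eqref{eq:functional} give
\[
 \sum_\nu\phi_\nu(F(su))\,\overline{\phi_\nu(F(\overline tu))}
 =C(1-st)^{-\gamma k}.
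\]
The series converges locally uniformly, so we may compare the coefficients of
\(s^jt^j\):
\[
 |P_{1j}(u)|^2\leq\sum_\nu|P_{\nu j}(u)|^2
 =C\binom{\gamma k+j-1}{j}\leq C(j+1)^{\gamma k}.
\]
Hence \(\sum_jP_{1j}\) converges locally uniformly on \(\B^n\).  Since \(l\) is
arbitrary and \(U\) is connected, \(F\) extends to a holomorphic map
\(\B^n\to\C^d\).  By the identity theorem, the extension is unique and
\eqref{eq:functional} holds on \(\B^n\times\B^n\).

In particular, \(N(F(z),\overline{F(z)})=(1-|z|^2)^k>0\).  The connected set
\(F(\B^n)\) thus misses \(\partial\Omega\), and so lies in \(\Omega\).  The same
formula shows that \(F\) is proper, because \(N(\zeta,\overline\zeta)\) has a
positive lower bound on each compact subset of \(\Omega\).  It also gives
\(F^*\omega_\Omega=\gamma k\eta\) on \(\B^n\), so \(F\) is an immersion.  If
\(F(z)=F(z')\), then differentiating \eqref{eq:functional} in \(\overline w\) at
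\(w=0\) gives \(z=z'\).  Thus \(F\) is an embedding.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let \(N_i\) be the generic norm of \(\Omega_i\).  The function
\(\rho_i=N_i(F_i,\overline{F_i})\) is positive and has finite rank on \(U\).  By
\eqref{eq:kernel}, \(F_i^*\omega_{\Omega_i}=\gamma_i\theta_i\), where
\(\theta_i=-\ii\,\partial\bar\partial\log\rho_i\).  Hence
\eqref{eq:main-assumption} is \eqref{eq:assumption} with
\(a_i=\lambda_i\gamma_i/(n+1)\), and Theorem~\ref{thm:finite-rank} gives
\eqref{eq:main-conclusion} on \(U\) with integers \(k_i\geq0\).  Since
\(\omega_{\Omega_i}\) is positive definite and \(F_i\) is non-constant,
\(k_i\geq1\).  Lemma~\ref{lem:extension} provides the extensions.
\end{proof}

\begin{remark}
The method also covers the more general theorem of \cite{X26}, where the
weights are as in Remark~\ref{rem:signs} and the source is any irreducible
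bounded symmetric domain \(D\subset\C^n\), \(n\geq2\).  Replace \(1-z\cdot w\)
by the generic norm \(N_D(z,w)\), and \(\eta\) by
\(-\ii\,\partial\bar\partial\log N_D(z,\overline z)\).  Choose linear
coordinates in which \(\eta(0)\) is the Euclidean form, and let \(S\) be the set
of minimal tripotents.  It is standard that \(S\) is a connected set of unit
vectors spanning \(\C^n\), and that \(N_D(su,w)=1-s\,u\cdot w\) for \(u\in S\)
(see \cite{L77,FK90}).

Step 1, applied to \(u\in S\) and all \(v\perp u\), shows that every \(u\in S\)
is an eigenvector of the Hermitian form \(\theta_i(0)\).  The eigenvalue is
continuous on \(S\) and takes finitely many values, so it is constant.  Hence
\(\theta_i(0)\) is a multiple of \(\eta(0)\).  Step 2 is unchanged, and Step 3
is carried out with \(z=su\), \(w=t\overline u\) for some \(u\in S\).  In place
of Lemma~\ref{lem:extension}, one quotes Mok's theorem \cite{M12}: a germ of a
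holomorphic isometry, up to a constant, between bounded symmetric domains with
their Bergman metrics extends to a proper holomorphic isometric embedding.
\end{remark}

\end{document}
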